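\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Bo}{\mathcal{B}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Hom}{Hom}

\title{\textsc{Subtle characteristic classes for $Spin$-torsors\\ over the integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the motivic cohomology ring of the Nisnevich classifying space of the split group $Spin_n$ over $\Z$ and over every field, both with $\Z/2$-coefficients and with integral coefficients. Tanania had computed the mod $2$ ring over fields of characteristic not $2$ containing $\sqrt{-1}$. We also determine the integral motive. It is a direct sum of twists and shifts of $\Z$ and $\Z/2$, unless $n\geq 11$, $n\equiv 3,4,5 \pmod 8$ and the characteristic is not $2$. In that case it is the fiber of an explicit morphism between two such sums.
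\end{abstract}

\section{Introduction}

The motivic cohomology of the Nisnevich classifying space $BG$ is the source of the subtle characteristic classes of $G$-torsors introduced by Smirnov and Vishik \cite{SV}. For the split orthogonal group they found a polynomial algebra on the subtle Stiefel--Whitney classes $u_i$ over the cohomology $H$ of the base. Tanania \cite{T1} then proved a motivic version of Quillen's theorem \cite{Q} on spin groups: $H(BSpin_n)$ is obtained from $H[u_2,\dots,u_n]$ by killing the classes $\theta_j=Sq^{2^{j-1}}\cdots Sq^1u_2$ for $0\leq j<r$ and adjoining one variable $v$. Here $2^r$ is the dimension of the real spin representation.

These results use $\Z/2$-coefficients and a base field of characteristic not $2$ containing $\sqrt{-1}$. So does Tanania's later work on even Clifford groups \cite{T2}, where he suggests that the last assumption could be dropped at the price of relations involving the class $\rho$ of $-1$. The assumption excludes $\Q$, $\mathbb{R}$ and all formally real fields.

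In this paper we remove the restrictions on the field and on the coefficients. Let $k$ be $\Z$ or any field, and let $n\geq 3$. We call $n$ \emph{exceptional} if $n\geq 11$ and $n\equiv 3,4,5\pmod 8$. We show that the $\theta_j$ are universal polynomials in $\tau,\rho,u_2,\dots,u_n$, so that they make sense over any such $k$. Our first result is the following (see Theorem \ref{mod2}).

\begin{thm}\label{A}
If $n$ is not exceptional, or if the characteristic of $k$ is not $2$, then
$$H(BSpin_n)\cong H[u_2,\dots,u_n,v]/(\theta_0,\dots,\theta_{r-1}),$$
where $v$, of bidegree $(2^{r-1})[2^r]$, is the Euler class of a spin representation. If $n$ is exceptional and $k$ has characteristic $2$, then
$$H(BSpin_n)\cong H[u_2,\dots,u_n,\eta]/(\theta_0,\dots,\theta_{r-2}),$$
where $\eta$ has bidegree $(2^{r-2})[2^{r-1}]$.
\end{thm}

Next we determine the motive. Call a motive \emph{elementary} if it is a direct sum of motives $\Z(q)[2q]$ and $\Z/2(q)[p]$ with $p\geq 2q\geq 0$, finitely many for each $q$. The multiplicities in the next statement are given in Theorem \ref{motive}.

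\begin{thm}\label{B}
If $n$ is not exceptional, then $M(BSpin_n)$ is elementary. If $n$ is exceptional, there are an elementary motive $N$ and a distinguished triangle
$$M(BSpin_n)\to N\xrightarrow{\ \Theta\ } N(2^{r-2})[2^{r-1}+1],$$
where $\Theta$ is the unique morphism inducing multiplication by $\theta_{r-1}$ in mod $2$ cohomology. In this case $M(BSpin_n)$ is elementary if and only if $k$ has characteristic $2$.
\end{thm}

The decomposition and the triangle exist over $\Z$, so they pull back to other base schemes. Finally, let $S$ be the symmetric algebra on the character lattice of a split maximal torus and $W$ the Weyl group. Let $\beta$ be the integral Bockstein and $\red$ the reduction mod $2$. In Theorem \ref{integral} we define an explicit subring $\Lambda\subseteq S^W$, which is all of $S^W$ exactly when the motive is elementary, and prove the following.

\begin{thm}\label{C}
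Put $A=H(BSpin_n)$. The ring $H^{2*,*}(BSpin_n,\Z)$ is the fiber product of $\Lambda$ and $A^{2*,*}\cap\ker Sq^1$ over $\Lambda/2$. There is an exact sequence
$$H\otimes\Lambda\to \big(H(k,\Z)\otimes\Lambda\big)\oplus A/Sq^1A\to H(BSpin_n,\Z)\to 0,$$
in which $A/Sq^1A$ is mapped by $\beta$. Together with the rule $x\cdot\beta(a)=\beta(\red(x)a)$, this determines the ring $H(BSpin_n,\Z)$.
\end{thm}

We use the results of \cite{SV} and \cite{T1} over $\C$ as our starting point. The motive of $BG$ over $\Z$ is a mixed Tate motive, and the graded pieces of its weight filtration do not change under base change. This lets us carry bases of cohomology from $\C$ to $\Z$, and from $\Z$ to any field.

Several parts of the picture have known analogues. In topology, Kono \cite{K} proved that the torsion in the integral cohomology of $BSpin_n$ has order $2$, and our computation of Bockstein homology follows the topological one. Benson and Wood \cite{BW} found the role of the congruence $n\equiv 3,4,5 \pmod 8$ for Weyl invariants; see also Duan \cite{D}. In characteristic $2$, Totaro \cite{To} discovered an extra class of degree $32$ in the de Rham cohomology of $BSpin_{11}$. Primozic \cite{P} computed the Hodge and de Rham rings for $n\leq 11$, and Chua \cite{Ch} computed mod $2$ prismatic cohomology for $n\leq 13$ and made a conjecture for general $n$. The class $\eta$ is the motivic counterpart of Totaro's class.\\

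\textbf{Outline.} Sections 2 and 3 contain notation and the known results over $\C$. Sections 4 and 5 treat Tate motives and the motive of $BG$. In Section 6 we construct $u_i$ and $\theta_j$ over $\Z$, and in Section 7 we prove Theorem \ref{A}. Section 8 relates Bockstein homology to integral classes. Theorems \ref{B} and \ref{C} are proved in Sections 9 and 10. Section 11 deals with even Clifford groups and $G_2$, and shows that Theorem \ref{A} fails for non-split forms.

\section{Notation}

\begin{center}
\begin{tabular}{c|l}
$k$ & $\Z$ or a field; ``characteristic not $2$'' includes $k=\Z$\\
$R$ & the coefficient ring, $\Z$ or $\Z/2$\\
$DM(k,R)$ & modules over Spitzweck's motivic cohomology spectrum \cite{Sp}\\
$H(-,R)$, $H(-)$ & motivic cohomology with coefficients in $R$, in $\Z/2$\\
$H=H(k)$ & mod $2$ motivic cohomology of $Spec(k)$\\
$(q)[p]$ & the bidegree of $H^{p,q}$; $q$ is the weight\\
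$\tau$, $\rho$ & the classes of $-1$ in $H^{0,1}$ and $H^{1,1}$\\
$Sq^1$ & $\red\circ\beta$, a derivation of square zero defined for every $k$\\
$\sigma_i$ & the $i$-th elementary symmetric polynomial\\
$r$ & the number in the table below, called $k(n)$ in \cite{T1}\\
$h$ & $r-1$ if $n$ is exceptional, $r$ otherwise\\
$d$, $m$ & $2^{r-2}$, $[n/2]$
\end{tabular}

\bigskip
\begin{tabular}{|c|cccccccc|}
\hline
$n$&$8l+1$&$8l+2$&$8l+3$&$8l+4$&$8l+5$&$8l+6$&$8l+7$&$8l+8$\\ \hline
$r$&$4l$&$4l+1$&$4l+2$&$4l+2$&$4l+3$&$4l+3$&$4l+3$&$4l+3$\\ \hline
\end{tabular}
\end{center}

A bidegree $(q)[p]$ is \emph{on the Chow line} if $p=2q$, and \emph{above} it if $p>2q$. The space $BG$ is the simplicial scheme $EG/G$. The split groups $Spin_n$ and $SO_n=Spin_n/\mu_2$ over $\Z$ are those of the forms $q_{2j}=\sum_{i\leq j} X_iY_i$ and $q_{2j+1}=q_{2j}+X^2$. We use the obvious embedding $q_{2j}\subset q_{2j+1}$, and embed $q_{2j+1}$ in $q_{2j+2}$ by $X_{j+1}=Y_{j+1}=X$. Over a field of characteristic not $2$ this is the flag of the diagonal form $\langle 1,-1,1,-1,\dots\rangle$.

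Spitzweck's spectrum is stable under base change, and it represents the usual motivic cohomology of smooth schemes over fields and over $\Z$. For a field of characteristic not $2$ one has $H=K^M(k)/2[\tau]$ by \cite{V2}. Moreover $H(\F_2)=\F_2$ by \cite{GL}.

The residue maps $K^M_q(\Q)\to\bigoplus_\ell K^M_{q-1}(\F_\ell)$ are surjective. By $\tau$-linearity, so is the residue map $H(\Q)\to\bigoplus_\ell H(\F_\ell)$. The localization sequence \cite{L} therefore shows that
\begin{equation}\label{inj}
H(\Z)\to H(\Q)\ \text{ is injective.}
\end{equation}
It also shows that the following facts, standard for fields, hold for $k=\Z$:
\begin{equation}\label{van}
H^{*,0}(k,R)=R,\qquad H^{p,q}(k,R)=0\ \text{ if } q<0 \text{ or } p>q.
\end{equation}

\section{Preliminary results}

In the next two theorems the base is $\C$, so $H=\F_2[\tau]$. We write $w_i\in H^{i,i}$ for the \'etale Stiefel--Whitney classes \cite{EKV} and $c_i$ for the Chern classes.

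\begin{thm}\label{SOC}
One has $H(BSO_n)=\F_2[\tau,u_2,\dots,u_n]$, where $u_i$ has bidegree $([i/2])[i]$ and
$$w_i=\tau^{[(i+1)/2]}u_i,\qquad c_{2i}=u_{2i}^2,\qquad Sq^1u_{2i}=u_{2i+1}.$$
The $u_i$ are compatible with restriction to smaller $n$, with $u_i=0$ for $i>n$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.1.1]{SV} and \cite[Propositions 5.6 and 5.7]{T1}.
\end{proof}

Put $\theta_0=u_2$ and $\theta_{j+1}=Sq^{2^j}\theta_j$. For $j\geq 1$ the bidegree of $\theta_j$ is $(2^{j-1})[2^j+1]$.

\begin{thm}[Tanania]\label{TC}
The sequences $\theta_0,\dots,\theta_{r-1}$ and $\tau,\theta_0,\dots,\theta_{h-1}$ are regular in $H(BSO_n)$, and $Sq^1\theta_{j+1}=\theta_j^2$ for $j\geq 1$. The ring $H(BSpin_n)$ is a polynomial ring over $H(BSO_n)/(\theta_0,\dots,\theta_{r-1})$ on one class of bidegree $(2^{r-1})[2^r]$.
\end{thm}
\begin{proof}
See \cite[Corollary 7.6, Theorems 7.10 and 8.3, Lemma 11.2]{T1}. For $n=3,4,5$ our second sequence has one more term than the one given there. It is regular because $\theta_1=u_3$ and $\theta_2=u_5+u_2u_3$.
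\end{proof}

The following lemma compares other bases with $\C$. Suppose that the characteristic of $k$ is not $2$, and let $L$ be a bigraded $H$-module with $L^{p,*}=0$ for $p<0$. Put $F^aL=H^{\geq a,*}L$ and $L_0=L/F^1L$. The filtration is finite in each bidegree, and $H_0=\F_2[\tau]=H(\C)$. Call $L$ \emph{admissible} if
$$H^{a,*}\otimes_{\F_2[\tau]}L_0\to F^aL/F^{a+1}L$$
is bijective for all $a$. Free modules are admissible.

\begin{lem}\label{adm}
Let $f$ be a homogeneous map of admissible modules. If $f_0$ is injective, then $f$ is injective and its cokernel is admissible. If $f_0$ is bijective, so is $f$.
\end{lem}
\begin{proof}
Each $H^{a,*}$ is torsion-free, hence flat, over $\F_2[\tau]$; for $k=\Z$ this uses (\ref{inj}). So $f$ is injective, respectively bijective, on graded pieces. In particular it is strict for the filtrations, and the claims follow.
\end{proof}

\section{Tate motives and base change}

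Let $\mathcal T\subset DM(k,R)$ be the localizing subcategory generated by the compact objects $R(q)$, $q\geq 0$. We recall its weight filtration (compare \cite{HK}). By (\ref{van}), each $M\in\mathcal T$ has functorial triangles
$$M_{\geq w}\to M\to M_{<w}$$
whose outer terms are generated by the $R(q)$ with $q\geq w$ and with $q<w$ respectively. The $q$-th graded piece is $C_q(M)\otimes R(q)$ for a complex $C_q(M)$ of $R$-modules. These constructions commute with homotopy colimits, and base change does not alter $C_q(M)$. Hence the groups
$$\Hb^{p,q}(M,R)=H^{p,q}(M_{\geq q},R)=\Hom(C_q(M),R[p])$$
are invariant under base change. As usual we omit the coefficients when they are $\Z/2$. Since $H^{*,q}(M,R)=H^{*,q}(M_{<w},R)$ for $q<w$, classes of weight $q$ may be regarded as classes on $M_{<w}$. There are exact sequences
\begin{equation}\label{les}
\Hb^{p-1,w}(M)\to H^{p,w}(M_{<w})\to H^{p,w}(M)\xrightarrow{x\mapsto\bar x}\Hb^{p,w}(M)\to H^{p+1,w}(M_{<w}).
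\end{equation}
Over $\F_2$ they give $H(M)=\Hb(M)$. We say that $M$ is \emph{of finite type} if every $C_q(M)$ is a perfect complex.

\begin{lem}\label{basis}
Let $M$ be of finite type, let $x_\alpha\in H(M)$ be homogeneous classes, and let $0\leq w\leq\infty$. The following are equivalent:

1) the map $\bigoplus_\alpha Hx_\alpha\to H(M)$ from the free module is bijective in weights $<w$;

2) the $\bar x_\alpha$ of weight $<w$ form a basis of $\Hb^{*,<w}(M)$.

\noindent If these hold and $w$ is finite, then $H(M_{<w})$ is free on the $x_\alpha$ of weight $<w$. In particular, if $M$ and the $x_\alpha$ are defined over $\Z$ and 1) holds over one base $k$, then it holds over all of them.
\end{lem}
\begin{proof}
We use induction on $w$. Assume that 1) and 2) hold for $w$ and that $H(M_{<w})$ is free as stated. Condition 1) for $w+1$ makes $H^{*,w}(M_{<w})\to H^{*,w}(M)$ injective. Condition 2) for $w+1$ makes $H^{*,w}(M)\to\Hb^{*,w}(M)$ surjective. In either case (\ref{les}) breaks into short exact sequences, which gives the other condition. The cohomology $H\otimes\Hb^{*,w}(M)$ of the $w$-th graded piece is then free on the images of the $x_\alpha$ of weight $w$. So the long exact sequence relating it to $H(M_{<w})$ and $H(M_{<w+1})$ splits, and $H(M_{<w+1})$ is free as stated.
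\end{proof}

We need two remarks on infinite objects. By (\ref{van}), $\Hom(R(a)[b],R(q)[p])=0$ when $p-q>b-a$. First, let $N$ be a direct sum of objects $R(q_\alpha)[p_\alpha]$ or $\Z/2(q_\alpha)[p_\alpha]$ with $p_\alpha-q_\alpha\to\infty$. Each $R(a)[b]$ maps nontrivially to only finitely many summands, so $N$ is also their product in $\mathcal T$. Thus a morphism from $M\in\mathcal T$ to $N$ is the same as a family of cohomology classes of $M$.

Second, call $M$ \emph{convergent} if, for all $a$ and $b$, one has $\Hom(R(a)[b],M_{\geq w})=0$ for large $w$. Elementary motives are convergent, and the property passes to cones. A convergent $M$ with all $C_q(M)=0$ equals $M_{\geq w}$ for every $w$, and so it is zero.

An integral motive of finite type is \emph{pure away from $2$} if each $C_q(M)[1/2]$ is a free $\Z[1/2]$-module placed in homological degree $2q$.

\section{The motive of a Nisnevich classifying space}

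\begin{prop}\label{BG}
Let $G$ be a split reductive group with split maximal torus $T$ and Weyl group $W$. Let $S=\bigoplus S_q$ be the symmetric algebra on the characters of $T$.

1) $M(BG)$ lies in $\mathcal T$, is of finite type and is convergent.

2) The restriction $\Hb^{2q,q}(BG,R)\to\Hb^{2q,q}(BT,R)=S_q\otimes R$ is injective. For $R=\Z$ its image is $S_q^W$.

3) $M(BSpin_n)$ is pure away from $2$.
\end{prop}
\begin{proof}
1) The Bruhat cells of $G$ are products of $T$ with affine spaces, and only one is open. By the Gysin triangles, the reduced motive $\widetilde M(G)$ is a finite extension of motives $\Z(q)[p]$ with $1\leq q\leq\dim G$ and $p\geq q$. The skeleton filtration of $M(BG)$ has quotients $\widetilde M(G)^{\otimes s}[s]$. These are finite extensions of motives $\Z(q)[p]$ with $q\geq s$ and $p-q\geq s\geq q/\dim G$. This proves 1).

For 2) and 3) we may take $k=\C$. We use descent along the flag variety $Y$. Since $Y$ has a rational point, $BG$ is the homotopy colimit of the homotopy orbit spaces $X_s=(Y^{s+1})_{hG}$. The map $G\to Y$ is Zariski locally trivial, and the unipotent radical of a Borel subgroup is an affine space. So $X_s$ is $\mathbb A^1$-equivalent to $(Y^s)_{hT}$, which is a colimit of projective cellular varieties, namely $Y^s$-bundles over products of projective spaces. Hence $\Hb(X_s,R)$ lies on the Chow line and equals the singular equivariant cohomology $H^*_G(Y^{s+1},R)$. It follows that $\Hb^{2q+s,q}(BG,R)$ is the $s$-th cohomology of the cosimplicial group $H_G^{2q}(Y^{\bullet+1},R)$.

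For $s=0$ we get the equalizer of two maps $S\otimes R\to H^*_T(Y,R)$, which gives injectivity. Restriction to the fixed points embeds $H_T^*(Y,\Z)$ in $\prod_WS$, and the two maps become $f\mapsto(f)_{g\in W}$ and $f\mapsto(gf)_{g\in W}$. This proves 2).

The group $Spin_n$ has no odd torsion primes, so $S[1/2]\to H^*(Y,\Z[1/2])$ is onto \cite{B}. By Leray--Hirsch, $S[1/2]$ is finite free over $H_G^*(pt,\Z[1/2])$, and $H^*_G(Y^{s+1},\Z[1/2])$ is its $(s+1)$-fold tensor power. Faithfully flat descent gives 3).
\end{proof}

\section{Subtle Stiefel--Whitney classes over $\Z$}

Over a field of characteristic not $2$, let $D\cong(\Z/2)^{n-1}$ be the diagonal subgroup of $SO_n$ for the form $\langle1,-1,1,\dots\rangle$. Since $BD$ is a constant simplicial scheme,
$$H(BD)=H[t_1,\dots,t_n]/(t_1+\dots+t_n),$$
with $t_j$ of bidegree $(0)[1]$. Over $\C$ the class $u_i$ restricts to $\tau^{[i/2]}\sigma_i(t)$, so restriction to $BD$ is injective there.

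\begin{prop}\label{SO}
There are unique classes $u_2,\dots,u_n$ in $H(BSO_{n,\Z})$ that become the classes of Theorem \ref{SOC} over $\C$ and such that $u_i$ vanishes on $BSO_{i-1}$. For every $k$ one has $H(BSO_n)=H[u_2,\dots,u_n]$, and the kernel of the restriction to $BSO_{i-1}$ is $(u_i,\dots,u_n)$.
\end{prop}
\begin{proof}
Let $M=M(BSO_{n,\Z})$. We show by induction on the weight that $H(M)\to\Hb(M)$ is onto. Suppose that classes $x_\alpha$ lift a basis of $\Hb^{*,<w}(M)$. By Lemma \ref{basis} they form a basis of $H(M_{<w})$, and over $\C$ they are part of a basis of the free module $H(M_\C)$. So they are linearly independent in $H(BD_\C)$, and by Lemma \ref{adm} also in $H(BD_\Q)$. By (\ref{inj}), the map $H(M_{<w})\to H(M)$ is injective. Now (\ref{les}) gives surjectivity in weight $w$.

Lemma \ref{basis} now shows that $H(M)\to H(M_\C)$ is onto. Suppose that $u_2,\dots,u_{i-1}$ have been constructed. By the same lemma they restrict to polynomial generators of $H(BSO_{i-1,\Z})$. Lift the complex class $u_i$ to some $x\in H(M)$. Its restriction to $BSO_{i-1}$ is a polynomial $f(u_2,\dots,u_{i-1})$ whose coefficients vanish over $\C$, and we put $u_i=x-f$. The monomials in the $u_i$ form a basis over $\C$, hence over every $k$. The description of the kernel follows, and it implies uniqueness.
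\end{proof}

\begin{prop}\label{theta}
There are polynomials $\theta_j\in\F_2[\tau,\rho,u_2,\dots,u_n]$ such that $\theta_0=u_2$ and $\theta_{j+1}=Sq^{2^j}\theta_j$ over every field of characteristic not $2$.
\end{prop}
\begin{proof}
Let $k$ be such a field. By Lemma \ref{adm}, restriction from $BSO_n$ to $BD$ is injective. By \cite[Theorem 6.1]{V2}, $H^{i,i}$ is \'etale cohomology, so it contains the Stiefel--Whitney class $w_i$ of the universal form. Let $\omega_i$ be the part of degree $i$ of
$$(1+w_1+\dots+w_n)(1+\rho)^{[(i-1)/2]-[n/2]}.$$
By the Whitney formula, $\omega_i$ vanishes on $BSO_{i-1}$. The total Stiefel--Whitney class restricts on $BD$ to
$$\prod_{j\text{ odd}}(1+\tau t_j)\prod_{j\text{ even}}(1+\tau t_j+\rho).$$
So $\omega_i\neq0$ for $2\leq i\leq n$, and Proposition \ref{SO} forces $\omega_i=\tau^{[(i+1)/2]}u_i$.

We have $H(\Q)=\F_2[\tau,\rho]\oplus J$, where the ideal $J$ is the kernel of $H(\Q)\to H(\mathbb R)$. Since $\tau$ is a nonzero divisor, the restriction of $u_i$ to $BD_\Q$ is a polynomial in $\tau,\rho,t_j$. The same polynomial then gives the restriction over every $k$.

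The operations $Sq^a$ with $a\geq2$ vanish on $\tau$, $\rho$ and $\tau t_j$ by instability \cite[Lemma 9.9]{V1}; see \cite{HKO} for positive characteristic. The Cartan formula gives
$$Sq^1t_j=t_j^2,\qquad Sq^2t_j=\rho t_j^2,\qquad Sq^at_j=0\quad(a\geq3).$$
Also $Sq^1\tau=\rho$. Hence the restriction of $Sq^{2^{j-1}}\cdots Sq^1u_2$ to $BD$ is a polynomial in $\tau,\rho,t_1,\dots,t_n$ that does not depend on $k$.

Over $\Q$, write this class as $\theta_j+g$ with $\theta_j\in\F_2[\tau,\rho,u_2,\dots,u_n]$ and $g\in J[u_2,\dots,u_n]$. The restriction of $g$ to $BD$ has coefficients in both $J$ and $\F_2[\tau,\rho]$, so $g=0$. The desired identity now holds on $BD$ over every $k$, and therefore on $BSO_n$.
\end{proof}

Over $\Z$ and in characteristic $2$ we \emph{define} $\theta_j$ by these polynomials. In characteristic $2$ one has $\tau=\rho=0$. No Steenrod operation other than the Bockstein is used over these bases.

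\section{The mod $2$ motivic cohomology ring of $BSpin_n$}

From now on $M=M(BSpin_n)$ and $A=H(M)$. Let $\chi_1,\dots,\chi_m$ be the standard characters of the maximal torus of $SO_n$. Since $u_{2i}^2=c_{2i}$ over $\C$, the class $u_{2i}$ restricts to $\sigma_i(\chi)$ in $H^{2*,*}(BT)=S/2$. The odd classes restrict to zero by (\ref{van}).

Let $\Delta$ be the spin representation over $\Z$ for odd $n$, and a half-spin representation for even $n$. Its weights have the form $\frac12\sum\pm\chi_i$, and its rank is $2^{[(n-1)/2]}$. We define its \emph{Euler class} $v\in A$, of bidegree $(2^{r-1})[2^r]$, as follows.

If $n\equiv2,\dots,6\pmod 8$, the rank is $2^{r-1}$ and $v$ is the top Chern class. If $n\equiv0,\pm1\pmod8$, the rank is $2^r$ and $\Delta_\Q$ has an invariant symmetric form, which pairs opposite weights. The weight spaces of $\Delta$ have rank one and are permuted transitively by $W$. After scaling, the form is therefore the polar form of a hyperbolic quadratic form over $\Z$. This gives a homomorphism $Spin_n\to SO_{2^r}$ over $\Z$, and $v$ is the pullback of $u_{2^r}$.

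Write $H(BSpin_2)=H(B\mathbb G_m)=H[c]$. On $Spin_2$ the character $\chi_1$ becomes $2c$, the other $\chi_i$ vanish, and every weight of $\Delta$ becomes $\pm c$. So on $BSpin_2$
\begin{equation}\label{spin2}
u_i\mapsto0,\qquad v\mapsto c^{2^{r-1}}.
\end{equation}
In particular $v$ does not come from $BSO_n$. By its degree, it can serve as the polynomial generator in Theorem \ref{TC}. Over $\C$ it satisfies $Sq^1v=0$.

Suppose that $n$ is exceptional. Then the $2d$ weights of $\Delta$ come in opposite pairs. Let $\eta\in S_d$ be the product of one weight from each pair. Since $d$ is even, $\eta^2$ is the product of all the weights, so $W$ fixes $\eta$ up to sign. A reflection can change the sign only if its root divides $\eta$ in $S\otimes\Q$. As $m\geq3$, no weight of $\Delta$ is proportional to a root. Hence $\eta\in S^W$. By Proposition \ref{BG} it defines a class
$$\eta\in\Hb^{2d,d}(M)=H^{2d,d}(BSpin_{n,\F_2}),$$
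which restricts to $c^d$ on $BSpin_2$.

Put
$$Q_j=H[u_2,\dots,u_n]/(\theta_0,\dots,\theta_{j-1}),\qquad E=Q_h[v].$$
We write $A(k)$, $Q_j(k)$ and $E(k)$ when the base matters.

\begin{lem}\label{reg}
If the characteristic is not $2$, the sequence $\theta_0,\dots,\theta_{r-1}$ is regular, and for $j\leq r$ the module $Q_j$ is admissible with $(Q_j)_0=Q_j(\C)$. There are monomials $e_\alpha$ in $u_2,\dots,u_n,v$ that form an $H$-basis of $E$ for every $k$.
\end{lem}
\begin{proof}
The first claim follows by induction on $j$ from Theorem \ref{TC} and Lemma \ref{adm}. Homogeneous regular sequences of positive weight can be permuted, so $E(\C)$ has no $\tau$-torsion and has a monomial basis over $\F_2[\tau]$. This is a basis of $E(\Z)$ by Lemma \ref{adm}, and hence of $E(k)=H(k)\otimes_{H(\Z)}E(\Z)$.
\end{proof}

\begin{lem}\label{die}
The classes $\theta_0,\dots,\theta_{r-1}$ vanish in $A$ for every $k$.
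\end{lem}
\begin{proof}
By (\ref{van}) and (\ref{les}), $H^{2,1}(M)$ embeds in $\Hb^{2,1}(M)$. So $u_2$ vanishes for every $k$, since it does over $\C$. By Proposition \ref{theta}, all $\theta_j$ vanish in $A(\Q)$.

The classes in question have weight $w\leq d$, so it suffices to show that $A(\Z)\to A(\Q)$ is injective in such a weight. The map $E(\C)\to A(\C)$ is bijective in weights $<d$. By Lemma \ref{basis}, $H(M_{<w})$ is free on the same monomials over $\Z$ and over $\Q$. So the first module embeds in the second, by (\ref{inj}). The four lemma applied to (\ref{les}) finishes the proof.
\end{proof}

\begin{thm}\label{mod2}
If $n$ is not exceptional, or if the characteristic is not $2$, then $Q_r[v]\to A$ is an isomorphism. If $n$ is exceptional and the characteristic is $2$, then $\theta_{r-1}=0$ in $Q_{r-1}$, the map $Q_{r-1}[\eta]\to A$ is an isomorphism, and $A$ is free over $E$ on $1$ and $\eta$.
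\end{thm}
\begin{proof}
Lemma \ref{die} gives a homomorphism $E\to A$. If $n$ is not exceptional, the $e_\alpha$ form a basis of $A(\C)$. By Lemma \ref{basis} they form a basis of every $A(k)$, and we are done.

Let $n$ be exceptional and put $\theta=\theta_{r-1}$. In $DM(\Z,\Z/2)$, the classes $e_\alpha$ define a triangle
$$K'\to M\otimes\Z/2\to N'=\bigoplus_\alpha\Z/2(q_\alpha)[p_\alpha]$$
of motives of finite type, with $H(N')=E$. The classes $\theta e_\alpha$ vanish in $A$, so they are the images of classes $e'_\alpha\in H(K')$ under the connecting map. Over $\C$ that map identifies $H(K')$ with $\theta E$, so the $e'_\alpha$ form a basis. By Lemma \ref{basis} they do so over every $k$. Thus for every $k$ we have a long exact sequence
\begin{equation}\label{main}
\cdots\to E\xrightarrow{\ \theta\ }E\to A\xrightarrow{\ \partial\ }E\xrightarrow{\ \theta\ }E\to\cdots,
\end{equation}
where $\partial$ lowers the bidegree by $(d)[2d]$. If the characteristic is not $2$, multiplication by $\theta$ is injective by Lemma \ref{reg}. Hence $A=E/\theta E=Q_r[v]$.

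We claim that $\partial$ is linear over $E(\Z)$ for every $k$. Over $\Z$, multiplication by a homogeneous $b\in E(\Z)$ is induced by twisted endomorphisms of $M\otimes\Z/2$ and of $N'$. These are compatible, since maps into twists of $N'$ are determined by cohomology classes. Complete them to a morphism of triangles. The third map acts on $H(K')=\theta E(\Z)\subset E(\Z)$ as multiplication by $b$. It does so after any base change, because the $e'_\alpha$ remain a basis. This proves the claim.

Now let $k=\F_2$. By (\ref{spin2}), the class $\eta$ does not come from $E$. So $\partial\eta=1$, and exactness gives $\theta=0$ in $E$. By (\ref{main}) and the claim, $A$ is free over $E$ on $1$ and $\eta$. For degree reasons $\eta^2=av+b+b'\eta$ with $a\in\F_2$ and $b,b'\in Q_{r-1}$. Restriction to $BSpin_2$ shows that $a=1$. So $v$ is a monic quadratic polynomial in $\eta$, and $A=Q_{r-1}[\eta]$. Lemma \ref{basis} extends this to every field of characteristic $2$.
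\end{proof}

\section{Bockstein homology and integral classes}

Let $L$ be an $H$-module with a differential $Sq^1$ satisfying the Leibniz rule, and let $\Bo(L)$ be its homology. Call $L$ \emph{good} if there is a graded space $V\subseteq L$ of cycles on the Chow line such that $H\otimes V\to L$ is injective with acyclic cokernel. By (\ref{van}), $\Bo(L)$ then vanishes above the Chow line and equals $V$ on it.

\begin{prop}\label{lift}
Let $X$ be an integral motive of finite type, pure away from $2$, such that $H(X)$ is good. Put $CH=H^{2*,*}(X,\Z)$ and $\Lambda_X=CH/\mathrm{torsion}$.

1) Above the Chow line, $H(X,\Z)$ is killed by $2$ and embeds in $H(X)$. Every cycle on the Chow line lifts to $CH$.

2) The torsion of $CH$ is killed by $2$. The group $\Lambda_X$ is free of finite rank in each weight, and $\Lambda_X[1/2]=\Hb^{2*,*}(X,\Z)[1/2]$. Reduction mod $2$ induces $\Lambda_X/2\cong\Bo^{2*,*}(H(X))$.

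3) There is an additive section $\Lambda_X\to CH$ for which the sequence
$$H\otimes\Lambda_X\to\big(H(k,\Z)\otimes\Lambda_X\big)\oplus H(X)/Sq^1H(X)\to H(X,\Z)\to0$$
is exact. The maps are $a\otimes\lambda\mapsto(\beta a\otimes\lambda,\ a\red\lambda)$ and $(a\otimes\lambda,\ y)\mapsto a\lambda+\beta y$.
\end{prop}
\begin{proof}
The $w$-th graded piece of $X$ is a finite sum of copies of $\Z(w)[2w]$ and of shifts of motives $\Z/2^e(w)$. By (\ref{van}), $H^{p,q}(\Z(w)[2w],\Z)=0$ if $p>q+w$ or $q<w$. Hence $H^{p,q}(X,\Z)$ is killed by a power of $2$ for $p>2q$. For the same reason, so are the kernel and cokernel of $CH^q\to\Hb^{2q,q}(X,\Z)$.

1) Let $U=H^{p,q}(X,\Z)$ with $p>2q$, and let $g\in U$. The cycle $\red g$ is a boundary $Sq^1y$, so $g-\beta y\in2U$. Thus $2U=4U$, which forces $2U=0$ and $g=\beta y$. In particular $\red$ is injective on $U$. So a cycle $z$ on the Chow line has $\beta z=0$, and it lifts.

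2) Suppose that $g\in 2CH^q$ and $2g=0$. Then $g=\beta y$ with $Sq^1y=0$. The cycle $y$ has bidegree $(q)[2q-1]$, so up to a boundary it lies in $H^{1,1}\otimes V$. Boundaries, elements of $H^{1,1}$ and elements of $V$ are all reductions of integral classes. Hence $g=0$. The torsion of $CH$ is $2$-primary, so it is killed by $2$ and equals the image of $\beta$. On the Chow line the cycles are $CH/2$ and the boundaries are the image of the torsion. With the first paragraph, this proves 2).

3) Any homogeneous basis of $V\cong\Lambda_X/2$ lifts to a basis of $\Lambda_X$, since $GL_s(\Z)\to GL_s(\F_2)$ is onto. Lift this basis to $CH$, adding Bocksteins so that it reduces to the given basis of $V$. This defines the section, and a morphism $X\to N_0$ to a sum of motives $\Z(q)[2q]$ with $H(N_0,\Z)=H(k,\Z)\otimes\Lambda_X$. Let $K$ be its fiber.

The module $H(K)=H(X)/(H\otimes V)$ is acyclic. By 2), each $C_q(K)$ has finite $2$-primary homology, so each $H^{p,q}(K,\Z)$ is killed by a power of $2$. The argument of 1) now applies in every bidegree. It shows that $\beta$ identifies $H(K)/Sq^1H(K)$ with $H(K,\Z)$. Hence we have a short exact sequence
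$$0\to H(k,\Z)\otimes\Lambda_X\to H(X,\Z)\to H(K,\Z)\to0,$$
and $\beta H(X)$ maps onto the last term. This gives surjectivity in 3). Suppose that $x+\beta y=0$ with $x\in H(k,\Z)\otimes\Lambda_X$. Then $y$ becomes a boundary in $H(K)$, so modulo $Sq^1H(X)$ it equals some $y'\in H\otimes\Lambda_X$. It follows that $x=\beta y'$, which proves exactness.
\end{proof}

The cohomology of $\Z/2(q)[p]$ is free over $H$ on a class $y$ of bidegree $(q)[p]$ and on $Sq^1y$. It is acyclic, because a cycle $ay+bSq^1y$ equals $Sq^1(by)$. So the cohomology of an elementary motive is good.

\begin{cor}\label{real}
Let $X$ be convergent, of finite type and pure away from $2$, and let $N$ be elementary. Every isomorphism of bigraded $H$-modules $H(N)\to H(X)$ commuting with $Sq^1$ is induced by an isomorphism $X\to N$.
\end{cor}
\begin{proof}
The standard basis of $H(N)$ gives a basis $z_\alpha,y_\gamma,Sq^1y_\gamma$ of $H(X)$. As in the previous proof, lift the $z_\alpha$ to integral classes that form a basis of $\Lambda_X$. These lifts and the $y_\gamma$ define $f:X\to N$. Each $C_q(f)$ is an isomorphism mod $2$ by Lemma \ref{basis}, and after inverting $2$ by Proposition \ref{lift}. So it is an isomorphism. The cone of $f$ is convergent, hence zero.
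\end{proof}

We return to $Spin_n$. If $n$ is not exceptional, $E=A$ already carries a differential. Suppose that $n$ is exceptional and work over $\Z$. By Theorem \ref{mod2}, $Sq^1\theta_j$ lies in $(\theta_0,\dots,\theta_{r-1})$ for every $j\leq r-1$. The coefficient of $\theta_{r-1}$ has negative weight or bidegree $(0)[1]$, so it vanishes. Hence $Sq^1$ descends to $Q_{r-1}$, and $\theta_{r-1}$ is a cycle there. We extend $Sq^1$ to $E$ by $Sq^1v=0$. Since $v$ is a Chern class in this case, $E\to A$ commutes with $Sq^1$.

\begin{lem}\label{bock}
Assume that the characteristic is not $2$.

1) The modules $E$ and $A$ are good. The rings $\Bo^{2*,*}(E)$ and $\Bo^{2*,*}(A)$ are the same as over $\C$, and the first embeds in the second.

2) There is an elementary motive $N$ over $\Z$ with $H(N)\cong E$, compatibly with $Sq^1$.
\end{lem}
\begin{proof}
First let $k=\C$. Then $Q_2=\F_2[\tau,u_4,\dots,u_n]$. By Theorem \ref{SOC}, $\Bo(Q_2)$ is the polynomial ring on $\tau$, the classes $u_{2i}^2$ with $4\leq2i<n$, and $u_n$ if $n$ is even.

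For $2\leq j<r$, the class $\theta_j$ is a cycle in $Q_j$ and a nonzero divisor of odd degree. By induction $\Bo(Q_j)$ lies in even degrees, so $\theta_j$ acts on it by zero. The long exact sequence of $0\to Q_j\xrightarrow{\theta_j}Q_j\to Q_{j+1}\to0$ shows that
\begin{equation}\label{zj}
\Bo(Q_{j+1})\text{ is free over }\Bo(Q_j)\text{ on $1$ and a class $\zeta_j$ of bidegree }(2^{j-1})[2^j].
\end{equation}
Since $Sq^1v=0$, for $L=E$ or $L=A$ we get $\Bo(L(\C))=\F_2[\tau]\otimes V_0$, with $V_0$ on the Chow line. The embedding in 1) also follows over $\C$.

For general $k$, the module $L$ is admissible and $L_0=L(\C)$ as a complex; to see this, compare both with $L(\Z)$. As $Sq^1H^{a,*}\subseteq H^{a+1,*}$, the differential on $F^aL/F^{a+1}L=H^{a,*}\otimes_{\F_2[\tau]}L_0$ is $1\otimes Sq^1$. Its homology $H^{a,*}\otimes V_0$ vanishes above the Chow line, and so does that of $F^1L$. Therefore cycles representing a basis of $V_0$ lift to cycles $z_\alpha\in L$. Let $V$ be their span. By Lemma \ref{adm}, $H\otimes V\to L$ is injective and the graded pieces of its cokernel are acyclic. This proves 1).

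For 2), take $L=E$ and $k=\Z$. Since $E(\C)$ has no $\tau$-torsion, the homology of $E(\C)/\tau$ is $V_0$. Choose monomials $y_\gamma$ in $u_2,\dots,u_n,v$ whose differentials form a basis of the boundaries of $E(\C)/\tau$. Then $z_\alpha,y_\gamma,Sq^1y_\gamma$ form a basis of $E(\C)/\tau$, hence of $E(\C)$, hence of $E(\Z)$. Let $N$ have one summand $\Z(q)[2q]$ for each $z_\alpha$, and one summand $\Z/2(q)[p]$ for each $y_\gamma$, in the bidegree of that class.
\end{proof}

\section{The integral motive of $BSpin_n$}

Let $a_q$ and $b_{p,q}$ be the multiplicities of $\Z(q)[2q]$ and $\Z/2(q)[p]$ in $N$. Put $\delta(t)=1-t^{n/2}$ for even $n$, and $\delta(t)=1$ for odd $n$. By (\ref{zj}),
\begin{equation}\label{a}
a(t):=\sum_q a_qt^q=\frac{\prod_{j=2}^{h-1}(1+t^{2^{j-1}})}{(1-t^{2^{r-1}})\,\delta(t)\prod_{i=2}^{[(n-1)/2]}(1-t^{2i})}.
\end{equation}
The Hilbert series of the complete intersection $E(\C)/\tau$ gives
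\begin{equation}\label{b}
a(s^2t)+(1+s)\sum_{p,q} b_{p,q}s^pt^q=\frac{\prod_{j=2}^{h-1}(1-s^{2^j+1}t^{2^{j-1}})}{(1-s^{2^r}t^{2^{r-1}})\prod_{i=4}^n(1-s^it^{[i/2]})}.
\end{equation}

\begin{thm}\label{motive}
Let $N$ be the elementary motive with multiplicities (\ref{a}) and (\ref{b}), with $H(N)$ identified with $E$ as above. If $n$ is not exceptional, then $M\cong N$. If $n$ is exceptional, there is a distinguished triangle
$$N(d)[2d]\to M\to N\xrightarrow{\ \Theta\ }N(d)[2d+1],$$
where $\Theta$ is the unique morphism inducing multiplication by $\theta_{r-1}$ on $E$. In characteristic $2$ this triangle splits. In other characteristics $H(M)$ is not free over $H$, so $M$ is not elementary.
\end{thm}
\begin{proof}
It suffices to construct the isomorphism and the triangle over $\Z$. For non-exceptional $n$, apply Proposition \ref{BG} and Corollary \ref{real}.

Let $n$ be exceptional. By Lemma \ref{bock}, the cycles $z_\alpha\in E$ are linearly independent in $\Bo^{2*,*}(A)=\Lambda_M/2$. So their images in $A$ lift to integral classes that are part of a basis of $\Lambda_M$. Together with the images of the $y_\gamma$, these define a morphism $M\to N$ inducing the projection $E\to A$. Let $K$ be its fiber, which is convergent and of finite type. The maps $C_q(M)[1/2]\to C_q(N)[1/2]$ are split surjections, so $K$ is pure away from $2$.

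The connecting map identifies $H(K)$ with $\theta_{r-1}E$, with a shift by one in degree. Since $\theta_{r-1}$ is a cycle and a nonzero divisor, $H(K)\cong H(N(d)[2d])$ compatibly with $Sq^1$. Corollary \ref{real} gives $K\cong N(d)[2d]$, and hence the triangle.

Over any $k$, the components of a morphism $N\to N(d)[2d+1]$ are mod $2$ classes and integral classes above the Chow line. By Proposition \ref{lift} they are determined by the induced map in mod $2$ cohomology. This proves uniqueness. In characteristic $2$ we have $\theta_{r-1}=0$ in $E$, so $\Theta=0$.

In other characteristics $A$ is generated over $H$ by the $e_\alpha$. So the image of $A\to\Hb(M)=A(\F_2)$ is $E(\F_2)$, which does not contain $\eta$. By Lemma \ref{basis}, $A$ is not free.
\end{proof}

\section{The integral motivic cohomology ring of $BSpin_n$}

If $n$ is exceptional and the characteristic is not $2$, put
$$\Lambda=\{f\in S^W:\ f\bmod2\ \text{ lies in the subring }\ \F_2[\sigma_2(\chi),\dots,\sigma_m(\chi),\eta^2]\subseteq S/2\}.$$
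In all other cases put $\Lambda=S^W$. Let $\mathcal Z$ be the ring of cycles of $A$ on the Chow line.

\begin{thm}\label{integral}
For every $k$ and every $n\geq 3$ the following hold.

1) Restriction to $T$ identifies $H^{2*,*}(BSpin_n,\Z)/\mathrm{torsion}$ with $\Lambda$.

2) There is a ring isomorphism $\varepsilon:\Bo^{2*,*}(A)\to\Lambda/2$, whose composite with $\Lambda/2\to S/2$ is restriction to $T$, such that
$$H^{2*,*}(BSpin_n,\Z)\cong\Lambda\times_{\Lambda/2}\mathcal Z.$$
If $\Lambda=S^W$, the restriction to $T$ determines $\varepsilon$. Otherwise $\Bo^{2*,*}(A)$ is generated by classes of weight $<d$, by $v$, and by the unique nonzero class $\zeta$ of weight $d$ that vanishes on $BT$. The restriction to $T$ determines $\varepsilon$ in weights $<d$, and $\varepsilon(v)=\eta^2$, $\varepsilon(\zeta)=2\eta$.

3) The module $H(BSpin_n,\Z)$ has the presentation of Proposition \ref{lift}, 3), with $\Lambda_X=\Lambda$ and $H(X)=A$. Its products are determined by 2) and by $x\cdot\beta(a)=\beta(\red(x)a)$.
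\end{thm}
\begin{proof}
The module $A$ is good: by Lemma \ref{bock} if the characteristic is not $2$, and by Theorem \ref{motive} otherwise. So Proposition \ref{lift} applies to $M$.

1) By Propositions \ref{BG} and \ref{lift}, $\Lambda_M$ is the image of $CH$ in $\Hb^{2*,*}(M,\Z)=S^W$. This image is everything when $M$ is elementary. It remains to treat exceptional $n$ in characteristic not $2$. The image of $A^{2*,*}$ in $S/2$ is generated by the $\sigma_i(\chi)$ and $\eta^2$, and $\sigma_1(\chi)$ is divisible by $2$. So $\Lambda_M\subseteq\Lambda$.

Conversely, let $f\in\Lambda$ have weight $q$, and put $K=N(d)[2d]$. Since $\Hb^{2q,q}(M)$ embeds in $S/2$, the reduction of $f$ comes from $\Hb(N)=E(\F_2)$. Hence the image of $f$ in $\Hb^{2q,q}(K,\Z)$ has the form $2g$. As $K$ is elementary, $g$ lifts to $\tilde g\in H^{2q,q}(K,\Z)$. The group $H^{2q+1,q}(N,\Z)$ is killed by $2$, so $2\tilde g$ lifts to some $x\in CH^q$. Then $f-\bar x$ comes from $\Hb^{2q,q}(N,\Z)$, and all elements of that group lift to $H^{2q,q}(N,\Z)$. Thus $f\in\Lambda_M$.

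2) Let $\varepsilon$ be the inverse of the isomorphism in Proposition \ref{lift}, 2). The torsion of $CH$ is a direct summand killed by $2$, so it maps isomorphically onto the boundaries in $\mathcal Z$. This gives the fiber product.

We have $2S^W\subseteq\Lambda$, and $S^W$ is saturated in $S$. So the kernel of $\Lambda/2\to S/2$ is $2S^W/2\Lambda$, which settles the case $\Lambda=S^W$.

In the remaining case, $A(\F_2)=E(\F_2)\oplus E(\F_2)\eta$. Hence $\Lambda$ equals $S^W$ in weights $<d$, and in weight $d$ it has index $2$ and does not contain $\eta$. So the kernel above is zero in weights $<d$, and in weight $d$ it has order $2$ and is generated by $2\eta$. This gives the existence and uniqueness of $\zeta$, and $\varepsilon(\zeta)=2\eta$. The integral top Chern class of $\Delta$ restricts to $\eta^2$, so $\varepsilon(v)=\eta^2$.

The ring $\Bo^{2*,*}(E)$ embeds in $E(\F_2)^{2*,*}$, hence in $S/2$, so it does not contain $\zeta$. By (\ref{zj}) we may therefore take $\zeta_{r-1}=\zeta$. The ring $\Bo^{2*,*}(A)$ is generated by this class, by $v$, and by the classes $\zeta_2,\dots,\zeta_{r-2}$, $u_{2i}^2$ and, for even $n$, $u_n$. The latter classes have weight $<d$, because $n\leq d$ for exceptional $n$.

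3) The presentation is Proposition \ref{lift}, 3). It shows that $H(BSpin_n,\Z)$ is generated over $H(k,\Z)$ by $CH$ and $\beta A$. Products within $CH$ are given by 2). Products with a Bockstein are given by the stated rule, which is the linearity of $\beta$ over integral classes.
\end{proof}

\section{Related groups}

The same method confirms Tanania's expectation in \cite{T2} for the split even Clifford group $\Gamma_n^+$, and it extends his computation for $G_2$. In these cases characteristic $2$ makes no difference.

\begin{cor}
Let $l=[(n+1)/2]$, and let $e$ be the top Chern class of $\Delta$ as a representation of $\Gamma_n^+$. For every $k$,
$$H(B\Gamma_n^+)\cong H[u_2,\dots,u_n,e]/(\theta_1,\dots,\theta_{l-1}),\qquad H(BG_2)\cong H[u_4,u_6,u_7].$$
\end{cor}
\begin{proof}
Over $\C$ these are \cite[Theorem 1.1]{T2} and \cite[Theorem 9.1]{T1}. The class $e$ can be taken as the extra generator, because it is nonzero on the central $\mathbb G_m$, where the $u_i$ vanish. All the generators are defined over $\Z$, so the case of $G_2$ follows from Lemma \ref{basis}.

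By \cite[Corollary 3.4]{T2}, the sequence $\tau,\theta_1,\dots,\theta_{l-1}$ is regular over $\C$. As in Lemma \ref{reg}, the displayed quotient ring has a monomial basis that does not depend on $k$. By Lemma \ref{basis} the same monomials form a basis of $H(B\Gamma_n^+)$. It remains to check the relations, and by (\ref{inj}) it is enough to do so over $\Q$. The group $H^{3,1}(B\Gamma^+_n)$ embeds in $\Hb^{3,1}(B\Gamma^+_n)$, so $\theta_1$ vanishes, as it does over $\C$. The other relations follow by applying Steenrod squares.
\end{proof}

\begin{rem}
The assumption that the form is split cannot be dropped from Theorem \ref{A}. Let $k$ be a field of characteristic not $2$, and let $q$ be a quasi-split form of dimension $4$ with nontrivial discriminant field $k'$. Then $Spin(q)=R_{k'/k}SL_2$. Over an algebraic closure its cohomology is $\F_2[\tau,c',c'']$, and the Galois group exchanges the second Chern classes $c'$ and $c''$. All classes from $BSO(q)$, and all classes of bidegree $(2)[4]$ defined over $k$, land in $\F_2[\tau,c'+c'']$. But the fourth Chern class of the representation $(k')^2$ is defined over $k$ and maps to $c'c''$. So $H(BSpin(q))$ is not generated by $H(BSO(q))$ and a class in the bidegree of $v$.
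\end{rem}

\begin{thebibliography}{HKO}
\footnotesize
\bibitem[BW]{BW} D. Benson, J. Wood, \emph{Integral invariants and cohomology of $BSpin(n)$}, Topology 34 (1995).
\bibitem[B]{B} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961).
\bibitem[Ch]{Ch} A. Chua, \emph{Mod 2 prismatic cohomology of $BSpin(n)$}, MIT UROP+ final paper, 2019.
\bibitem[D]{D} H. Duan, \emph{The characteristic classes and Weyl invariants of Spinor groups}, arXiv:1810.03799.
\bibitem[EKV]{EKV} H. Esnault, B. Kahn, E. Viehweg, \emph{Coverings with odd ramification and Stiefel--Whitney classes}, J. Reine Angew. Math. 441 (1993).
\bibitem[GL]{GL} T. Geisser, M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).
\bibitem[HKO]{HKO} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
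\bibitem[HK]{HK} A. Huber, B. Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).
\bibitem[K]{K} A. Kono, \emph{On the integral cohomology of $BSpin(n)$}, J. Math. Kyoto Univ. 26 (1986).
\bibitem[L]{L} M. Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. 10 (2001).
\bibitem[P]{P} E. Primozic, \emph{Computations of de Rham cohomology rings of classifying stacks at torsion primes}, New York J. Math. 26 (2020), 1002--1027.
\bibitem[Q]{Q} D. Quillen, \emph{The mod 2 cohomology rings of extra-special 2-groups and the spinor groups}, Math. Ann. 194 (1971).
\bibitem[SV]{SV} A. Smirnov, A. Vishik, \emph{Subtle characteristic classes}, arXiv:1401.6661.
\bibitem[Sp]{Sp} M. Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).
\bibitem[T1]{T1} F. Tanania, \emph{Subtle characteristic classes for $Spin$-torsors}, Math. Z. 301 (2022), 41--74; arXiv:1904.01907.
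\bibitem[T2]{T2} F. Tanania, \emph{Motivic cohomology of the Nisnevich classifying space of even Clifford groups}, Doc. Math. 29 (2024), 191--208; arXiv:2302.04772.
\bibitem[To]{To} B. Totaro, \emph{Hodge theory of classifying stacks}, Duke Math. J. 167 (2018).
\bibitem[V1]{V1} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003), 1--57.
\bibitem[V2]{V2} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003), 59--104.
\end{thebibliography}

\end{document}
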